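\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\EE{\mathscr E}\def\FF{\mathscr F}\def\VV{\mathscr V}
\def\RR{\mathscr R}\def\MM{\mathscr M}
\def\R{\mathbb R}\def\G{\mathbb G}\def\II{\mathbb I}
\def\ss{\mathtt s}\def\eps{\varepsilon}
\def\capa{\operatorname{cap}}

\begin{document}

\title{On sharp convergence criteria for one-dimensional stiff problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-dimensional stiff problem asks for the limit of a thermal conduction model as a thin barrier shrinks to a point. Li and Sun proved, under a smallness hypothesis, that the limit is selected by the total thermal resistance of the barrier. We remove the hypothesis and show that convergence of the total resistance is equivalent both to Mosco convergence and to weak convergence of the diffusions in path space. We then find the exact condition for norm resolvent convergence and, when the barrier replaces the surrounding material, a two-sided estimate of the error. The condition comes from a general theorem: for arbitrary thermal resistances on the line, two resolvents are close in norm if and only if the capacities of condensers are close, uniformly over all positions and scales.
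\end{abstract}

\tableofcontents

\section{Introduction}

In a stiff problem (cf.\ \cite{SP80}) heat has to cross a layer which is very thin and conducts very differently from its surroundings. A basic example is
\begin{equation}\label{heat}
\partial_tu^\eps=\frac12\nabla(a_\eps\nabla u^\eps),\qquad
a_\eps(x)=\begin{cases}1,&x\notin I_\eps:=(-\eps,\eps),\\ (\kappa\eps)^{-\alpha},&x\in I_\eps,\end{cases}
\end{equation}
where $\kappa>0$ and $\alpha\in\R$. For $\alpha=-1$, Lejay \cite{L16} described the limit as $\eps\downarrow0$ by the snapping out Brownian motion. This process lives on $\G:=(-\infty,0-]\cup[0+,\infty)$ and jumps between the two copies of the origin.

Li and Sun \cite{LS20} treated general media by means of Dirichlet forms. Let $\MM$ be the family of fully supported Radon measures on $\R$ without atoms. A speed measure $m\in\MM$ and a thermal resistance $\lambda\in\MM$ determine the form
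\begin{equation}\label{diff}
\EE^\lambda(u,u)=\frac12\int\Big(\frac{du}{d\lambda}\Big)^2d\lambda
\end{equation}
on $H:=L^2(\R,m)$. Its domain consists of the functions $u\ll\lambda$ in $H$ of finite energy which vanish at each end of $\R$ near which $\lambda$ is finite. A \emph{barrier} is a finite, fully supported measure $\gamma_\eps$ on $I_\eps$ without atoms. It is inserted by pushing $\lambda$ aside with the map $T_\eps x:=x+\eps\operatorname{sgn}x$, which gives the resistance $\lambda_\eps:=T_\eps^\#\lambda+\gamma_\eps$. Take $\eps_n\downarrow0$, write $I_n,\gamma_n,\lambda_n$ for the corresponding objects, and set
\[
\bar\gamma(n):=\gamma_n(I_n),\quad m^*(n):=\sup_xm([x,x+\eps_n]),\quad \lambda^*(n):=\sup_x\lambda([x,x+\eps_n]).
\]
The main theorem of \cite[\S4.3]{LS20} assumes that $\bar\gamma(n)\to\bar\gamma\in[0,\infty]$ and that
\begin{equation}\label{LS}
\bar\gamma(n)m^*(n)+\lambda^*(n)m^*(n)\to0 .
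\end{equation}
Its conclusion is that $\EE^{\lambda_n}$ converges in the sense of Mosco to
\begin{equation}\label{phase}
\EE^{\lambda+\bar\gamma\delta_0}(u,u)=\frac12\int_\G\Big(\frac{du}{d\lambda}\Big)^2d\lambda+\frac{(u(0+)-u(0-))^2}{2\bar\gamma}.
\end{equation}
For $\bar\gamma=0$ (the permeable pattern) this is to be read as \eqref{diff}. For $0<\bar\gamma<\infty$ (the semi-permeable pattern) it is the form of a snapping out diffusion on $\G$. For $\bar\gamma=\infty$ (the impermeable pattern) the last term is absent, and one gets two separate reflecting diffusions. Li and Sun expected the restriction on the growth of $\bar\gamma(n)$ to be inessential, and they removed \eqref{LS} when $m$ and $\lambda$ are both the Lebesgue measure. They left weak convergence of the processes open, the obstacle being that the limit may live on $\G$ rather than on $\R$.

The purpose of this paper is to give necessary and sufficient conditions for each mode of convergence, for all $m,\lambda\in\MM$ and all barriers.
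\begin{itemize}
\item[(1)] \emph{Mosco convergence and convergence in law} (Theorem~\ref{main}). Each of them holds if and only if $\bar\gamma(n)$ converges in $[0,\infty]$. No part of \eqref{LS} is needed. For $\bar\gamma>0$ the diffusions, marked with the side from which they last entered the barrier, also converge in the Skorokhod space of $\G$-valued paths.
\item[(2)] \emph{Norm resolvent convergence} (Theorem~\ref{norm}). Given $\bar\gamma(n)\to\bar\gamma$, it holds if and only if the principal Dirichlet eigenvalue of the barrier tends to infinity and $\rho(T^\#_{\eps_n}\lambda,\lambda)\to0$. Here $\rho$ is the explicit distance \eqref{rho}. These two conditions are the exact versions of the two halves of \eqref{LS}.
\item[(3)] \emph{The rate} (Theorem~\ref{rate}). When the barrier replaces the material in $I_\eps$, we bound the norm of the error from above and below by the same quantity, uniformly in the barrier. For \eqref{heat} this gives the exact order for every $\alpha$, and a second transition at $\alpha=-2$.
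\end{itemize}
The criterion in (2) rests on Theorem~\ref{general}, which is not restricted to thin barriers. For any two sequences of resistances, with no ellipticity or regularity assumption, the difference of the resolvents tends to zero in norm if and only if the $\rho$-distance tends to zero.

Let us compare these results with earlier work. Stiff problems on star graphs and in the plane are studied through Mosco convergence in \cite{LSW,LS2}, and forms with discontinuous scales are studied in \cite{Li}. Alibert and Seppecher \cite{AS08} characterized the Mosco closure of one-dimensional diffusion functionals. Related continuity theorems are due to Kasahara \cite{Ka75} for strings, Ogura \cite{Og89} for bi-generalized diffusions, and Dal Maso and Mosco \cite{DM87} for measures with infinite values. Our statements on strong resolvent convergence belong to this circle of results, and we prove them in the form needed for a rescaling argument. Sufficient conditions for norm resolvent convergence of Sturm--Liouville operators are found in \cite{GM10,TWXZ}. Borisov \cite{Bo22} obtained a necessary and sufficient condition for perturbations of lower order coefficients, and upper bounds for a waveguide approximation of the semi-permeable pattern appear in \cite{CK18}. We do not know of an earlier criterion for arbitrary leading coefficients. Three of our tools are classical: the duality of strings \cite{KK74}, Stone's coupling by time change \cite{St63}, and the Haar basis approach to $T(1)$ theorems \cite{DJ84,CJS89}.

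In \S\ref{S2} we attach a closed form to every resistance and give a dual formula for its resolvent. The general criteria are proved in \S\ref{S3}, and \S\ref{S4} applies them to the stiff problem.

\subsection*{Notations}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R,dy)$, and $\|\cdot\|$ also for the operator norm. The length of an interval $J$ is $|J|$. We put $\nu(f):=\int f\,d\nu$, $(a\otimes b)f:=(b,f)a$ and $\theta(t):=t/(1+t)$. The conventions are $\theta(\infty)=1$, $1/0=\infty$, $1/\infty=0$ and $0\cdot\infty=0$. The relation $A\asymp B$ means $C^{-1}B\le A\le CB$. For Dirichlet forms we follow \cite{CF12,FOT11}.

\section{Forms given by thermal resistances}\label{S2}

We first take the speed measure to be the Lebesgue measure. As explained below, this loses no generality.

\subsection{Resistances}

\begin{definition}
A Borel measure $\nu$ on $\R$ is a \emph{resistance} if there is a closed set $S_\nu$ such that $\nu$ is Radon on $\R\setminus S_\nu$ and $\nu(\{y\})=\infty$ for all $y\in S_\nu$. The family of resistances is denoted by $\RR$. We write $\nu_n\to\nu$ if $\nu_n(O)\to\infty$ for every open set $O$ meeting $S_\nu$, and $\nu_n\to\nu$ vaguely on $\R\setminus S_\nu$. (The latter includes that each compact subset of $\R\setminus S_\nu$ has finite $\nu_n$-measure for large $n$.)
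\end{definition}

Equivalently, $\nu_n([a,b])\to\nu([a,b])$ in $[0,\infty]$ for all $a<b$ outside a countable set. For this set one may take the finite atoms of $\nu$ and the endpoints of the components of $\R\setminus S_\nu$.

\begin{lemma}\label{compact}
Every sequence in $\RR$ has a convergent subsequence. Every $\nu\in\RR$ is a limit of measures each of which has a density lying between two positive constants.
\end{lemma}
\begin{proof}
Pass to a subsequence along which $\nu_n(O)$ converges in $[0,\infty]$ for every open interval $O$ with rational endpoints. Let $S$ be the complement of the union of those $O$ for which the limit is finite. A further subsequence converges vaguely on $\R\setminus S$. Adding an infinite atom at every point of $S$ gives the required limit. For the second assertion, let $\nu_k$ have the density $k^{-1}+k\,(k\wedge\nu(J))$ on each interval $J=[j/k,(j+1)/k)$, $j\in\mathbb Z$.
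\end{proof}

For $\nu\in\RR$, let $\FF^\nu$ consist of those $u\in L^2(\R)$ whose distributional derivative on $\R\setminus S_\nu$ is a measure $\dot u\,\nu$ with $\dot u\in L^2(\R\setminus S_\nu,\nu)$. Set
\[
\EE^\nu(u,u):=\frac12\int_{\R\setminus S_\nu}\dot u^2\,d\nu .
\]
This form is closed, as the proof of Lemma~\ref{thomson} shows, but it need not be densely defined. Its resolvent $G^\nu f$ is the element of $\FF^\nu$ such that $\EE^\nu_1(G^\nu f,u)=(f,u)$ for all $u\in\FF^\nu$. The operator $G^\nu$ is self-adjoint, satisfies $0\le G^\nu\le1$, and determines the form.

Recall that closed forms $\EE^n$, extended by $\infty$ outside their domains, converge to $\EE$ in the sense of Mosco if two conditions hold. First, $\EE(u,u)\le\liminf\EE^n(u_n,u_n)$ whenever $u_n\to u$ weakly. Second, every $u$ is the strong limit of some $u_n$ with $\EE^n(u_n,u_n)\to\EE(u,u)$. By \cite[Theorem~2.4.1]{M94}, this is equivalent to strong convergence of the resolvents. The resolvents at other parameters and the semigroup are continuous functions of $G^\nu$, so it is enough to study $G^\nu$, both in the strong topology and in norm.

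Now let $m\in\MM$ be arbitrary. The \emph{mass coordinate} $y=M(x):=\int_0^xdm$ maps $\R$ homeomorphically onto an open interval $\II$ and identifies $H$ with $L^2(\II)$. We identify a measure on the $x$-line with its image under $M$. We extend the image by zero, except that we put an infinite atom at any finite endpoint of $\II$ near which it has infinite mass. For such $\nu$, functions in $\FF^\nu$ vanish outside $\II$, and $G^\nu$ vanishes on $L^2(\R\setminus\II)$.

For $\lambda\in\MM$ the form $\EE^\lambda$ is exactly \eqref{diff}. Indeed, if $\lambda$ is finite near an end of $\II$, then $u\in\FF^\lambda$ tends to zero there, by continuity at a finite end and by square integrability at an infinite one. Otherwise no condition is imposed. In the same way $\nu=\lambda+\bar\gamma\delta_0$ gives \eqref{phase}.

\subsection{Thomson's principle}

Let $\VV^\nu$ be the space of locally absolutely continuous functions $v$ on $\R$ with
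\[
Q_\nu(v):=\|v'\|^2+2\nu(v^2)<\infty .
\]
Such functions vanish on $S_\nu$. If $K$ is a compact interval with $\nu(K)>0$, then comparing $v$ with its smallest absolute value on $K$ gives
\begin{equation}\label{sob}
\sup_Kv^2\le2|K|\,\|v'\|^2+2\nu(v^2)/\nu(K).
\end{equation}
Hence $(\VV^\nu,Q_\nu)$ is a Hilbert space when $\nu\ne0$. For $f\in L^2(\R)$ put
\[
\Phi_\nu(v):=\|f-v'\|^2+2\nu(v^2).
\]

\begin{lemma}\label{thomson}
We have
\[
(f,G^\nu f)=\min_{\VV^\nu}\Phi_\nu=\inf_{C_c^1(\R\setminus S_\nu)}\Phi_\nu .
\]
A minimizer $v_f$ satisfies $v_f'=f-G^\nu f$ and $Q_\nu(v_f)\le\|f\|^2$. In particular, $G^\nu$ is increasing in $\nu$.
\end{lemma}
\begin{proof}
By \eqref{sob}, $\mathcal A:=\{(v',v):v\in\VV^\nu\}$ is closed in $L^2(\R)\oplus L^2(\R\setminus S_\nu,2\nu)$; the case $\nu=0$ is trivial.

Functions in $C^1_c(\R\setminus S_\nu)$ give a dense subset of $\mathcal A$. To see this, first truncate $v$ to make it bounded. Then multiply it by a cut-off on the scale $L\to\infty$, whose derivative has norm $O(L^{-1/2})$. Next replace $v$ by $\operatorname{sgn}(v)(|v|-\delta)^+$ with $\delta\downarrow0$, which has compact support in $\R\setminus S_\nu$. Finally mollify.

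It follows that $\mathcal A^\perp=\{(u,\dot u/2):u\in\FF^\nu\}$, and the squared norm of $(u,\dot u/2)$ is $\EE^\nu_1(u,u)$. Thus $\EE^\nu$ is closed, and the projection of $(f,0)$ on $\mathcal A^\perp$ corresponds to $u=G^\nu f$. Its projection on $\mathcal A$ is therefore $(v_f',v_f)=(f-u,-\dot u/2)$. The squared distance from $(f,0)$ to $\mathcal A$ is $\EE^\nu_1(u,u)=(f,G^\nu f)$.
\end{proof}

For $\nu\neq0$ the minimizer is characterized by $Q_\nu(v_f,v)=(f,v')$ for all $v\in\VV^\nu$, and
\begin{equation}\label{square}
\Phi_\nu(v)=(f,G^\nu f)+Q_\nu(v-v_f).
\end{equation}

\begin{lemma}\label{cont}
If $\nu_n\to\nu$, then $G^{\nu_n}\to G^\nu$ strongly.
\end{lemma}
\begin{proof}
Testing with $C^1_c(\R\setminus S_\nu)$ gives $\limsup_n\min\Phi_{\nu_n}\le\min\Phi_\nu$. If $\nu=0$ the right side is zero, and $\|G^{\nu_n}f\|^2\le(f,G^{\nu_n}f)\to0$.

Let $\nu\ne0$ and let $v_n$ minimize $\Phi_{\nu_n}$. By \eqref{sob}, any subsequence has a further subsequence along which $v_n\to v$ locally uniformly and $v_n'\to v'$ weakly. Since $\nu_n(v_n^2)$ is bounded, $v=0$ on $S_\nu$. Vague convergence off $S_\nu$ and weak lower semicontinuity give
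\[
\nu(v^2)\le\liminf\nu_n(v_n^2),\qquad\|f-v'\|\le\liminf\|f-v_n'\|.
\]
Together with the upper bound, this shows that $v$ minimizes $\Phi_\nu$ and that $\|f-v_n'\|\to\|f-v'\|$. Hence $G^{\nu_n}f=f-v_n'$ converges strongly to $f-v'=G^\nu f$.
\end{proof}

\subsection{Capacities of condensers}

For disjoint compact intervals $A$ and $B$, possibly points, define
\[
\capa_\nu(A,B):=\frac1{\nu(A)}+\frac1{\nu(B)} .
\]
For $z=(a,b,c,d)$ with $a<b<c<d$ we write $\capa_\nu(z):=\capa_\nu([a,b],[c,d])$.

\begin{lemma}\label{inj}
$G^\nu=G^{\tilde\nu}$ if and only if $\capa_\nu(z)=\capa_{\tilde\nu}(z)$ for a.e.\ $z$. If the support of $\nu$ has at least three points, this is equivalent to $\nu=\tilde\nu$.
\end{lemma}
\begin{proof}
We have
\[
\capa_\nu(z)=2\inf\{\EE^\nu(u,u):u=1\text{ on }(b,c),\ u=0\text{ off }(a,d)\}.
\]
Indeed, if $[a,b]$ meets $S_\nu$, then $u$ can jump from $0$ to $1$ at no cost. Otherwise $\int_{[a,b]}\dot u\,d\nu=1$, and the Cauchy--Schwarz inequality shows that constant $\dot u$ is optimal. The interval $[c,d]$ is treated alike. Thus $G^\nu$ determines the capacities.

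Conversely, suppose the capacities agree a.e. Approximating intervals from outside, we find that they agree for all $A,B$. They are identically infinite exactly when the support has at most one point, and then $\FF^\nu=\FF^{\tilde\nu}=\{0\}$. Otherwise $y$ lies in the support if and only if every short interval $A$ centred at $y$ has $\capa_\nu(A,B)<\infty$ for some $B$. So the two supports coincide.

If the support is $\{p,q\}$ with $p<q$, both domains are spanned by $1_{(p,q)}$, whose energy is $\frac12\capa_\nu(\{p\},\{q\})$ for both forms. If it has at least three points, fix disjoint compact intervals centred at three of them. Every sufficiently short $A$ misses two of these intervals, say $B$ and $B'$. Then
\[
2/\nu(A)=\capa_\nu(A,B)+\capa_\nu(A,B')-\capa_\nu(B,B'),
\]
where the last term is finite. The same holds for $\tilde\nu$, so $\nu=\tilde\nu$.
\end{proof}

\section{Convergence of general thermal conduction models}\label{S3}

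\subsection{The criteria}

For a bounded open interval $J$ and $\nu,\tilde\nu\in\RR$, set
\begin{equation}\label{rho}
\begin{aligned}
\rho_J(\nu,\tilde\nu)&:=\frac1{|J|^4}\int_{J^4\cap\{a<b<c<d\}}\left|\frac{|J|}{|J|+\capa_\nu(z)}-\frac{|J|}{|J|+\capa_{\tilde\nu}(z)}\right|dz,\\
\rho(\nu,\tilde\nu)&:=\sup_J\rho_J(\nu,\tilde\nu).
\end{aligned}
\end{equation}
These quantities involve only the resistances and lengths of intervals. For a general speed measure, lengths are measured in the mass coordinate.

\begin{theorem}\label{general}
Let $\nu_n,\tilde\nu_n,\nu\in\RR$.
\begin{itemize}
\item[(1)] $G^{\nu_n}-G^{\tilde\nu_n}\to0$ strongly if and only if $\rho_J(\nu_n,\tilde\nu_n)\to0$ for every $J$. In particular, $\EE^{\nu_n}\to\EE^\nu$ in the sense of Mosco if and only if $\rho_J(\nu_n,\nu)\to0$ for every $J$.
\item[(2)] $\|G^{\nu_n}-G^{\tilde\nu_n}\|\to0$ if and only if $\rho(\nu_n,\tilde\nu_n)\to0$.
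\end{itemize}
\end{theorem}

The first assertion will follow from compactness. For the second we must show that a large difference in norm can always be seen at a single position and scale, although the resistances may vary on infinitely many scales.

\subsection{Testing on intervals}

\begin{lemma}\label{uni}
Let $\nu\in\RR$ and let $J$ be a bounded interval. Then $u:=G^\nu1_J$ satisfies $0\le u\le1$ and $\int u\le|J|$. It has a version which is non-decreasing to the left of some point of $\bar J$ and non-increasing to the right of it. Consequently the total variation of $u$ is at most $2$, and $u(y)\le|J|/\operatorname{dist}(y,J)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{compact} and \ref{cont} and Helly's selection theorem, we may assume that $\nu$ has a density $p$ lying between two positive constants. Then $G^\nu$ is the symmetric sub-Markovian resolvent of a diffusion, which gives the first two bounds. The minimizer $v=-u'/(2p)$ lies in $H^1(\R)$, so it vanishes at $\pm\infty$, and $v'=1_J-u$. Thus $v$ is non-increasing to the left of $J$, non-decreasing on $J$, and non-increasing to the right of $J$. Hence $v\le0$ to the left of some point of $\bar J$ and $v\ge0$ to the right of it. This is the asserted monotonicity of $u$. The last bound follows by integrating $u$ between $J$ and $y$.
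\end{proof}

\begin{proposition}\label{T1}
There is an absolute constant $C$ such that, for all $\nu,\tilde\nu\in\RR$, the operator $D:=G^\nu-G^{\tilde\nu}$ satisfies
\[
\|D\|\le C\tau^{1/3},\qquad\text{where }\tau:=\sup_J|J|^{-1/2}\|D1_J\|.
\]
\end{proposition}
\begin{proof}
We may assume $\tau>0$. For a dyadic interval $J$ with halves $J^\pm$, let $h_J:=|J|^{-1/2}(1_{J^-}-1_{J^+})$. These functions form an orthonormal basis. For $j\ge0$, let $D_j$ be the matrix with entries $(Dh_J,h_K)$ when $|K|=2^{-j}|J|$, and zero otherwise. By symmetry, $\|D\|\le2\sum_{j\ge0}\|D_j\|$. In the sums below, $|K|=2^{-j}|J|$ throughout.

Fix $K$. Lemma~\ref{uni} gives $\|Dh_K\|_{L^1}\le2|K|^{1/2}$, so
\begin{equation}\label{col}
\sum_J|(Dh_J,h_K)|=\sum_J|(h_J,Dh_K)|\le2\cdot2^{-j/2}.
\end{equation}

Now fix $J$. The function $|J|^{1/2}Dh_J$ is a signed sum of the four functions $G^\nu1_{J^\pm}$ and $G^{\tilde\nu}1_{J^\pm}$. By Lemma~\ref{uni}, its total variation is at most $8$. For an integer $N\ge1$, its variation outside the concentric interval $(2N+1)J$ is at most $4/N$. Also, $|(\phi,h_K)|$ is at most $|K|^{1/2}$ times the variation of $\phi$ in the interior of $K$. Therefore $\sum_K|(Dh_J,h_K)|\le8\cdot2^{-j/2}$, and the intervals $K$ outside $(2N+1)J$ contribute at most $4\cdot2^{-j/2}/N$.

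There are $(2N+1)2^j$ other intervals $K$. By the Cauchy--Schwarz and Bessel inequalities they contribute at most
\[
(3N2^j)^{1/2}\|Dh_J\|\le(6N2^j)^{1/2}\tau .
\]
If $2^j\tau<1$, choose $N=\lceil(2^j\tau)^{-2/3}\rceil$. If $2^j\tau\ge1$, use the bound $8\cdot2^{-j/2}$. In both cases
\begin{equation}\label{row}
\sum_K|(Dh_J,h_K)|\le C2^{-j/2}(2^j\tau)^{2/3}.
\end{equation}
Schur's test with \eqref{col} and \eqref{row} yields $\|D_j\|\le C2^{-j/6}\tau^{1/3}$, which is summable in $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

(1) It suffices to prove the equivalence along subsequences for which $\nu_n\to\nu_\infty$ and $\tilde\nu_n\to\tilde\nu_\infty$, since every subsequence contains one by Lemma~\ref{compact}. Along such a subsequence the capacities converge for a.e.\ $z$, so $\rho_J(\nu_n,\tilde\nu_n)\to\rho_J(\nu_\infty,\tilde\nu_\infty)$. By Lemma~\ref{cont}, $G^{\nu_n}-G^{\tilde\nu_n}\to G^{\nu_\infty}-G^{\tilde\nu_\infty}$ strongly. By Lemma~\ref{inj}, the last operator is zero if and only if $\rho_J(\nu_\infty,\tilde\nu_\infty)=0$ for all $J$.

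(2) For $J=(y_0,y_0+|J|)$ define
\[
\nu^J(B):=|J|\,\nu(y_0+|J|B),\qquad V_Jf(y):=|J|^{1/2}f(y_0+|J|y).
\]
The operator $V_J$ is unitary, and a change of variables gives
\begin{equation}\label{scale}
G^{\nu^J}=V_JG^\nu V_J^{-1},\qquad\rho_K(\nu^J,\tilde\nu^J)=\rho_{y_0+|J|K}(\nu,\tilde\nu).
\end{equation}
Let $D_n:=G^{\nu_n}-G^{\tilde\nu_n}$ and let $J_n$ be any sequence of intervals.

If $\|D_n\|\to0$, then $V_{J_n}D_nV_{J_n}^{-1}\to0$. Applying (1) to $\nu_n^{J_n}$ and $\tilde\nu_n^{J_n}$, with the interval $(0,1)$, gives $\rho_{J_n}(\nu_n,\tilde\nu_n)\to0$. As $J_n$ was arbitrary, $\rho(\nu_n,\tilde\nu_n)\to0$.

Conversely, let $\rho(\nu_n,\tilde\nu_n)\to0$. By \eqref{scale} and (1), $V_{J_n}D_nV_{J_n}^{-1}\to0$ strongly. Applying this to $1_{(0,1)}$ gives $|J_n|^{-1/2}\|D_n1_{J_n}\|\to0$. As $J_n$ was arbitrary, Proposition~\ref{T1} shows that $\|D_n\|\to0$. \qed

\section{Stiff problems with an arbitrary barrier}\label{S4}

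Fix $m,\lambda\in\MM$. We treat two models $\lambda_\eps=\lambda_\eps^\circ+\gamma_\eps$ together:
\begin{itemize}
\item[(I)] the barrier is \emph{inserted}, $\lambda^\circ_\eps:=T^\#_\eps\lambda$, as in \cite{LS20};
\item[(R)] the barrier \emph{replaces} the material, $\lambda^\circ_\eps:=\lambda|_{\R\setminus I_\eps}$.
\end{itemize}
They coincide when $\lambda$ is the Lebesgue measure. We write $\lambda_n^\circ$ for $\lambda_{\eps_n}^\circ$.

\subsection{The phase transition for forms and paths}

Let $X^n$ be the diffusion associated with $\EE^{\lambda_n}$, and let $X^{\bar\gamma}$ be the Markov process associated with \eqref{phase}. The latter lives on $\R$ if $\bar\gamma=0$ and on $\G$ otherwise. A process that explodes is kept at the end $\pm\infty$ through which it leaves. Put $\overline\R:=[-\infty,\infty]$ and $\overline\G:=\{-,+\}\times[0,\infty]$, and let $\pi$ be the projection to $\overline\R$ which identifies $0-$ and $0+$.

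The sign of $X^n$ changes infinitely often whenever it hits $0$, so $X^n$ cannot be read directly as a c\`adl\`ag process on $\overline\G$. For $X_0^n\notin I_n$ we use instead
\[
\hat X^n_t:=(\varsigma^n_t,|X^n_t|)\in\overline\G,
\]
where $\varsigma^n_t$ is the sign of $X^n$ at the last time in $[0,t]$ at which it was outside $I_n$. Note that $\pi(\hat X^n_t)=X^n_t$ unless $X^n_t\in I_n$.

\begin{theorem}\label{main}
In either model, let the barriers $\gamma_n$ be arbitrary and let $X^n_0=x_n\to x\in\R\setminus\{0\}$. The following are equivalent:
\begin{itemize}
\item[(a)] $\bar\gamma(n)$ has a limit $\bar\gamma\in[0,\infty]$;
\item[(b)] $\EE^{\lambda_n}$ converges in the sense of Mosco;
\item[(c)] $X^n$ converges in law in $C([0,\infty),\overline\R)$.
\end{itemize}
In this case the limit in {\rm(b)} is \eqref{phase}, and the limit in {\rm(c)} is $\pi(X^{\bar\gamma})$ with $X_0^{\bar\gamma}=x$. If $\bar\gamma>0$, then also $\hat X^n\to X^{\bar\gamma}$ in law in $D([0,\infty),\overline\G)$ with the $J_1$ topology.
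\end{theorem}
\begin{proof}
Assume (a). Since $\lambda$ has no atoms,
\begin{equation}\label{mass}
\lambda_n((x',x''))\to(\lambda+\bar\gamma\delta_0)((x',x''))
\end{equation}
for all non-zero $x'<x''$ in $\overline\R$. Hence $\lambda_n\to\lambda+\bar\gamma\delta_0$ in $\RR$, and Lemma~\ref{cont} gives (b) with the stated limit. In the same way $\lambda_n^\circ\to\lambda$.

\emph{Step 1: a coupling.} By symmetry assume $x>0$. Let $\ss_n$ and $\ss$ be the distribution functions of $\lambda_n$ and $\lambda+\bar\gamma\delta_0$, normalized by $\ss_n(x_n)=\ss(x)=0$. If $\bar\gamma=\infty$, then $\ss=-\infty$ on the negative half-line. By \eqref{mass}, $\ss_n\to\ss$ on $\overline\R\setminus\{0\}$. The definition of $\lambda_n$ also gives $\ss_n(\pm\eps_n)\to z_\pm:=\ss(0\pm)$. Let $\Gamma:=[z_-,z_+]\cap\R$ be the gap of $\ss$.

Let $W$ be a Brownian motion from $0$, with jointly continuous occupation density $L(u,z)$, and put $L(u,-\infty):=0$. Let $\zeta_n$ be its exit time from $(\ss_n(-\infty),\ss_n(\infty))$. Set
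\[
A_n(u):=\begin{cases}\int L(u,\ss_n(z))\,m(dz),&u<\zeta_n,\\ \infty,&u\ge\zeta_n,\end{cases}
\qquad\tau_n(t):=\inf\{u:A_n(u)>t\}.
\]
Define $\zeta,A,\tau$ from $\ss$ in the same way. Recurrence of $W$ shows that $A(\infty)=\infty$ also when $\zeta=\infty$.

We use the time change theorem \cite[Theorem~6.2.1]{FOT11}. For Brownian motion absorbed at the ends of an interval and time-changed by a Radon measure with support $F$, it gives the following description. The energy of a function on $F$ is the Brownian energy of its harmonic extension. The domain consists of the square integrable restrictions to $F$ of functions of finite energy vanishing at the finite ends.

Here the extension across $\Gamma$ is linear if $0<\bar\gamma<\infty$, which produces the last term of \eqref{phase}. It is constant if $\bar\gamma=\infty$. All points have positive capacity, so the forms determine the laws from every starting point. We may therefore take
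\[
X^n_t=\ss_n^{-1}(W_{\tau_n(t)}),\qquad X^{\bar\gamma}_t=\ss^{-1}(W_{\tau(t)}).
\]
This identification is made for the snapping out Brownian motion in \cite[\S3.3]{LS20}.

\emph{Step 2: continuous paths.} We argue almost surely. At each of the countably many hitting times used below, $W$ immediately visits both sides of the level hit. In particular $\zeta_n\to\zeta$.

For $u<\zeta$, the function $L(u,\cdot)$ is continuous with compact support in $(\ss(-\infty),\ss(\infty))$. So the integrands defining $A_n(u)$ are bounded, and for large $n$ they vanish outside a fixed compact set. Since $m(\{0\})=0$, dominated convergence gives $A_n(u)\to A(u)$. The convergence is locally uniform on $[0,\zeta)$ by monotonicity, and it is trivial for $u>\zeta$. Therefore, whenever $t_n\to t$,
\begin{equation}\label{taus}
\tau(t-)\le\liminf\tau_n(t_n)\le\limsup\tau_n(t_n)\le\tau(t)<\infty,
\end{equation}
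where $\tau(0-):=0$.

Extend $\ss_n^{-1}$ by $\pm\infty$ to a function $\xi_n:\R\to\overline\R$. Extend $\pi\circ\ss^{-1}$ likewise to $\xi$, with $\xi=0$ on $\Gamma$. These functions are continuous and monotone, and $\xi_n\to\xi$ pointwise. Hence the convergence is locally uniform.

If $u<\zeta$ and $W_u\notin\Gamma$, then $A$ increases strictly just after $u$. Indeed, the increment of $L$ is then a non-zero continuous function supported near $W_u$, where the image of $m$ under $\ss$ has full support. Thus $\xi\circ W$ is constant on $[\tau(t-),\tau(t)]$. With \eqref{taus} this gives $X^n_{t_n}\to\pi(X^{\bar\gamma}_t)$ whenever $t_n\to t$. This is locally uniform convergence, and (c) follows.

\emph{Step 3: the signs.} Let $0<\bar\gamma<\infty$. Let $U^n_1<U^n_2<\cdots$ be the successive times at which $W$ hits $\ss_n(-\eps_n),\ss_n(\eps_n),\ss_n(-\eps_n),\dots$. Define $U_k$ likewise with the levels $z_-,z_+,z_-,\dots$. By induction $U^n_k\to U_k$. Moreover $U_k\ne\zeta$ and $U_k\to\infty$. Hence
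\[
t^n_k:=A_n(U^n_k)\to t_k:=A(U_k)\quad\text{in }[0,\infty],\qquad t_k\to\infty.
\]
The finite $t_k$ are positive and strictly increasing, because $W$ starts outside $\Gamma$ and leaves it immediately after each $U_k$.

The sign $\varsigma^n$ changes exactly at the finite $t^n_k$. The sign of $X^{\bar\gamma}$ changes exactly at the finite $t_k$, since $\tau(t)\in[U_k,U_{k+1})$ for $t\in[t_k,t_{k+1})$. On a compact time interval whose endpoint is not one of the $t_k$, take the piecewise linear time change that sends each $t_k$ in it to $t_k^n$. These time changes converge uniformly to the identity and match the signs. Step 2 controls the absolute values, so $\hat X^n\to X^{\bar\gamma}$ in $J_1$.

If $\bar\gamma=\infty$, then $U_1^n\to\infty$, so $t^n_1\to\infty$. On any compact time interval both signs are then $+$ for large $n$, and the same conclusion holds.

\emph{Step 4: necessity.} The forms \eqref{phase} are different for different $\bar\gamma$. So are the laws of $\pi(X^{\bar\gamma})$, since the probability of reaching $-1$ before $x+1$ is $\lambda([x,x+1])/(\lambda([-1,x+1])+\bar\gamma)$. If (a) fails, two subsequences of $\bar\gamma(n)$ have different limits. Then (b) and (c) both fail.
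\end{proof}

\subsection{Norm resolvent convergence}

From now on we work in the mass coordinate. We write $I$ for the image of $I_\eps$, so that $\mu:=|I|=m(I_\eps)$. For a barrier $\gamma$ on $I$, the domain $\FF^\gamma$ consists of functions supported in $\bar I$ and vanishing at its ends. Thus
\[
\beta=\beta(\gamma):=\sup_{0\ne u\in\FF^\gamma}\frac{\|u\|^2}{\EE^\gamma(u,u)}
\]
is the reciprocal of the principal Dirichlet eigenvalue of the barrier. We have $\|G^\gamma\|=\theta(\beta)$, and the Cauchy--Schwarz inequality gives $\beta\le2\gamma(I)\mu$.

The next lemma splits the effect of a barrier into a term of rank one and a term governed by $\beta$. Let $\sigma\ne0$ be a resistance which is finite near $\bar I$, let $p$ be a probability measure on $I$, and let $R\in[0,\infty]$. By \eqref{sob} there is $w\in\VV^\sigma$ with $Q_\sigma(w,v)=p(v)$ for all $v\in\VV^\sigma$. Put
\begin{equation}\label{rank}
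\chi:=w',\quad k:=Q_\sigma(w),\quad c:=\Big(k+\frac1{2R}\Big)^{-1},\quad\tilde G:=G^\sigma+c\,\chi\otimes\chi .
\end{equation}

\begin{lemma}\label{split}
If $p=\delta_0$, then $\tilde G=G^{\sigma+R\delta_0}$. If $\gamma=Rp$ is a barrier, then $P:=G^{\sigma+\gamma}-\tilde G$ satisfies
\[
(1-\tilde G)G^\gamma(1-\tilde G)\le P\le\beta\wedge1 .
\]
\end{lemma}
\begin{proof}
Let $v_f$ minimize $\Phi_\sigma$. Then $p(v_f)=Q_\sigma(w,v_f)=(f,\chi)$. By \eqref{square}, the functional $\Psi(v):=\Phi_\sigma(v)+2R\,p(v)^2$ is minimized at $\tilde v=v_f-c(f,\chi)w$, and its minimum is $(f,\tilde Gf)$. This proves the first assertion. It also shows that $0\le\tilde G\le1$ and $\tilde v'=(1-\tilde G)f$.

For a barrier we have $\Phi_{\sigma+\gamma}=\Psi+V$, where
\[
V(v):=2\gamma\big((v-p(v))^2\big)=\min_{t\in\R}2\gamma\big((v-t)^2\big).
\]
Define $u\in\FF^\gamma$ by $\dot u=-2(v-p(v))$; this is possible since $\gamma(\dot u)=0$. Integration by parts gives $V(v)=\EE^\gamma(u,u)=(v',u)$. Hence $V(v)\le\beta\|v'\|^2$, and $(f,Pf)\le V(\tilde v)\le\beta\|f\|^2$. Also $P\le G^{\sigma+\gamma}\le1$.

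Finally, $\Psi(v)-\Psi(\tilde v)\ge\|\tilde v'-v'\|^2$. By Lemma~\ref{thomson} for the resistance $\gamma$,
\[
(f,Pf)\ge\inf_v\{\|\tilde v'-v'\|^2+V(v)\}\ge(\tilde v',G^\gamma\tilde v').\qedhere
\]
\end{proof}

We need two estimates which are uniform in small $\eps$. Here and below, $C$ depends only on $m$ and $\lambda$. Fix $y_0>0$ with $[-2y_0,2y_0]\subset\II$, and fix $\varphi\in C^1_c(-2y_0,2y_0)$ equal to $1$ on $[-y_0,y_0]$. Let $\eps$ be so small that $I\subset(-y_0/2,y_0/2)$ and $\lambda^\circ_\eps([-y_0,y_0])$ is bounded below. By \eqref{sob},
\begin{equation}\label{E1}
\sup_Iv^2\le CQ_\sigma(v),\qquad\sigma\in\{\lambda,\lambda^\circ_\eps\}.
\end{equation}
In particular $\|\chi\|^2\le k\le C$ for these $\sigma$, because $k=p(w)$.

Next let $f$ vanish outside $I$ and put $F(y):=\int_0^yf$. Then $|F|\le\sqrt\mu\,\|f\|$, $F(0)=0$ and $f-(\varphi F)'=-\varphi'F$. So for every resistance $\nu\le\lambda+\infty\delta_0$,
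\begin{equation}\label{E2}
\|G^\nu f\|^2\le(f,G^\nu f)\le\Phi_\nu(\varphi F)\le C\mu\|f\|^2 .
\end{equation}

\begin{theorem}\label{norm}
In either model, suppose $\bar\gamma(n)\to\bar\gamma\in[0,\infty]$. Then $\|G^{\lambda_n}-G^{\lambda+\bar\gamma\delta_0}\|\to0$ if and only if
\begin{equation}\label{sharp}
\beta(\gamma_n)\to0\qquad\text{and}\qquad\rho(\lambda_n^\circ,\lambda)\to0 .
\end{equation}
The second condition always holds in model {\rm(R)}. In model {\rm(I)}, \eqref{LS} implies \eqref{sharp}.
\end{theorem}
\begin{proof}
We have $G^{\lambda_n}\ge G^{\gamma_n}$. Testing with functions supported in the barrier and using \eqref{E2}, we get
\[
\|G^{\lambda_n}-G^{\lambda+\bar\gamma\delta_0}\|\ge\theta(\beta(\gamma_n))-Cm(I_n).
\]
So the first condition is necessary, and we assume it from now on.

Apply Lemma~\ref{split} with $\sigma=\lambda_n^\circ$ and the barrier $\gamma_n$, and again with $\sigma=\lambda$, $p=\delta_0$ and $R=\bar\gamma$. Writing $a_n$ and $a$ for the two vectors $\sqrt c\,\chi$, we obtain
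\[
G^{\lambda_n}-G^{\lambda+\bar\gamma\delta_0}=(G^{\lambda^\circ_n}-G^\lambda)+(a_n\otimes a_n-a\otimes a)+P_n,\qquad\|P_n\|\to0 .
\]
The left side and the first bracket tend to zero strongly by Lemma~\ref{cont}. Hence so does the second bracket.

In fact the second bracket tends to zero in norm. If $\bar\gamma=0$, then $a=0$ and $\|a_n\|^2\le C\bar\gamma(n)$. If $\bar\gamma>0$, then $a\ne0$ because $G^{\lambda+\bar\gamma\delta_0}\neq G^\lambda$. Choose the sign of $a_n$ so that $(a_n,a)\ge0$. The strong convergence $(a_n,a)a_n\to\|a\|^2a$ gives first $(a_n,a)\to\|a\|^2$ and then $a_n\to a$.

Norm convergence is thus equivalent to $\|G^{\lambda^\circ_n}-G^\lambda\|\to0$. By Theorem~\ref{general}(2), this is the second condition in \eqref{sharp}.

In model (R), evaluate $\Phi_\lambda$ at the minimizer of $\Phi_{\lambda_n^\circ}$. By \eqref{E1}, $0\le G^\lambda-G^{\lambda_n^\circ}\le C\lambda(I_n)\to0$.

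In model (I), we have $\beta(\gamma_n)\le4\bar\gamma(n)m^*(n)$. Moreover, the Cauchy--Schwarz inequality and Fubini's theorem give
\[
\int\big(v(M(T_{\eps_n}x))-v(M(x))\big)^2\lambda(dx)\le m^*(n)\lambda^*(n)\|v'\|^2 .
\]
With $\eta:=(2m^*(n)\lambda^*(n))^{1/2}$, the numbers $(2\lambda_n^\circ(v^2))^{1/2}$ and $(2\lambda(v^2))^{1/2}$ therefore differ by at most $\eta\|v'\|$. Evaluating each of $\Phi_{\lambda_n^\circ}$ and $\Phi_\lambda$ at the minimizer of the other yields $\|G^{\lambda^\circ_n}-G^\lambda\|\le2\eta+\eta^2$. So \eqref{LS} implies both conditions.
\end{proof}

\begin{example}
Consider model (I) with $m(dx)=dx$.
\begin{itemize}
\item[(1)] Let $\lambda(dx)=e^{|x|}dx$. Then $\lambda^*(n)=\infty$, so \eqref{LS} fails for all barriers. However, $\lambda_\eps^\circ=e^{-\eps}\lambda|_{\R\setminus I_\eps}$, and by Lemma~\ref{thomson} the factor $e^{-\eps}$ changes the resolvent by at most $\eps$ in norm. Hence the second condition in \eqref{sharp} holds.
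\item[(2)] Let $\lambda(dx)=e^{x^2}dx$. Fix $\eps$ and a barrier, and put $J_k=(k,k+e^{-k^2/2})$. As $k\to\infty$, $(\lambda+r\delta_0)^{J_k}$ tends to the Lebesgue measure, while $\lambda_\eps^{J_k}\to0$. By \eqref{scale} and Lemma~\ref{cont}, $\|G^{\lambda_\eps}-G^{\lambda+r\delta_0}\|=1$ for every $r\in[0,\infty]$. So the second condition in \eqref{sharp} cannot be omitted, although Theorem~\ref{main} applies.
\end{itemize}
\end{example}

\subsection{The rate of convergence}

For a barrier $\gamma$ on $I_\eps$, put $R:=\gamma(I_\eps)$, $\ell:=\lambda(I_\eps)$, $\mu:=m(I_\eps)$ and
\[
\omega^2:=\int_{I_\eps}\Big(\frac{\gamma((-\eps,x])}{R}-1_{\{x>0\}}\Big)^2m(dx).
\]
Thus $\omega$ is the distance between the stationary temperature profile in the barrier and a sharp step.

\begin{theorem}\label{rate}
In model {\rm(R)} there are $\eps_0,C>0$, depending only on $m$ and $\lambda$, with the following property. For all $\eps<\eps_0$, all barriers $\gamma$ on $I_\eps$ and all $r\in[0,\infty]$,
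\[
C^{-1}\Theta-C\ell\sqrt\mu\ \le\ \|G^{\lambda_\eps}-G^{\lambda+r\delta_0}\|\ \le\ C\Theta+C\ell\sqrt\mu,
\]
where
\[
\Theta:=\theta(\beta(\gamma))+|\theta(R)-\theta(r+\ell)|+\theta(R)\,\omega .
\]
\end{theorem}
\begin{proof}
Let $\sigma:=\lambda_\eps^\circ$ and $R_*:=r+\ell$. By \eqref{E1},
\[
|\lambda(1_Iv^2)-\ell v(0)^2|\le C\ell\sqrt\mu\,Q_\sigma(v).
\]
Comparing minimizers in Lemma~\ref{thomson}, we get $\|G^{\lambda+r\delta_0}-G^{\sigma+R_*\delta_0}\|\le C\ell\sqrt\mu$.

Define $w,\chi,k,c,\tilde G$ by \eqref{rank} for $(p,R)=(\gamma/R,R)$, and define $w_*,\chi_*,k_*,c_*$ for $(\delta_0,R_*)$. By Lemma~\ref{split},
\[
G^{\lambda_\eps}-G^{\sigma+R_*\delta_0}=P+N,\qquad N:=c\,\chi\otimes\chi-c_*\chi_*\otimes\chi_* .
\]
It remains to prove that $\|P+N\|\asymp\Theta$.

\emph{Step 1: the vectors.} Since $1=p(\varphi)^2\le kQ_\sigma(\varphi)$, we have $k\asymp1$. Likewise $k_*\asymp1$, and hence $c\asymp\theta(R)$.

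Fix a non-zero $\psi\ge0$ in $C^1_c(y_0/2,y_0)$. We have $Q_\sigma(w_*,\psi)=0$, and $w_*\ge k_*-\sqrt{y_0}\|\chi_*\|$ on $[0,y_0]$. Therefore
\[
\|\chi_*\|\,\|\psi'\|\ge2\lambda(\psi)\big(k_*-\sqrt{y_0}\|\chi_*\|\big),
\]
which shows that $\|\chi_*\|\asymp1$.

Let $f$ vanish outside $I$. By \eqref{square} and \eqref{E2}, $Q_\sigma(v_f-\varphi F)\le C\mu\|f\|^2$. By \eqref{E1}, it follows that $|v_f|\le C\sqrt\mu\|f\|$ on $I$. Since $(f,\chi)=p(v_f)$ and $(f,\chi_*)=v_f(0)$, we obtain
\begin{equation}\label{loc}
|(f,\chi)|+|(f,\chi_*)|+\|G^\sigma f\|\le C\sqrt\mu\,\|f\| .
\end{equation}

Let $g(y):=p((-\infty,y])-1_{\{y>0\}}$. This function vanishes outside $I$, and $\|g\|=\omega$. Integration by parts gives $p(v)-v(0)=-(g,v')$. Hence $w-w_*=-v_g$, so that
\[
e:=\chi-\chi_*=G^\sigma g-g,\qquad k-k_*=Q_\sigma(w-w_*,w+w_*)=-(g,\chi+\chi_*).
\]
For small $\eps$, \eqref{loc} now yields
\begin{equation}\label{e}
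\|e\|\asymp\omega,\qquad|(e,\chi_*)|+|k-k_*|\le C\sqrt\mu\,\omega .
\end{equation}

\emph{Step 2: the norm of $N$.} We have
\begin{equation}\label{N}
N=(c-c_*)\chi_*\otimes\chi_*+c\,(\chi\otimes e+e\otimes\chi_*),
\end{equation}
so $\|N\|\le C(|c-c_*|+c\omega)$.

Write $e=t\chi_*+e_\perp$ with $e_\perp\perp\chi_*$. By \eqref{e}, $|t|\le1/2$ and $\|e_\perp\|\asymp\omega$ for small $\eps$. Since
\[
(N\chi_*,e_\perp)=c(1+t)\|\chi_*\|^2\|e_\perp\|^2,
\]
we get $c\omega\le C\|N\|$. Then \eqref{N} gives $|c-c_*|\le C\|N\|$.

Put $\bar c:=(k_*+1/(2R))^{-1}$. Then $|c-\bar c|=c\bar c\,|k-k_*|\le Cc\omega$. Also, for $R_*<\infty$,
\[
|\bar c-c_*|=\frac{2|R-R_*|}{(1+2k_*R)(1+2k_*R_*)}\asymp|\theta(R)-\theta(R_*)|,
\]
and the comparison extends to $R_*=\infty$ by continuity. Altogether,
\begin{equation}\label{Nn}
\|N\|\asymp|c-c_*|+c\omega\asymp|\theta(R)-\theta(R_*)|+\theta(R)\omega .
\end{equation}

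\emph{Step 3: $P$ and $N$ do not cancel.} By Lemma~\ref{split}, $\|P\|\le2\theta(\beta)$. This gives the upper bound for $\|P+N\|$, and also
\begin{equation}\label{low1}
\|N\|\le\|P+N\|+2\theta(\beta).
\end{equation}
Choose a unit vector $f$ vanishing outside $I$ with $(f,G^\gamma f)\ge\frac34\theta(\beta)$. By \eqref{loc}, $\|\tilde Gf\|\le C\sqrt\mu$. So for small $\eps$, Lemma~\ref{split} gives
\[
(f,Pf)\ge\|(G^\gamma)^{1/2}(f-\tilde Gf)\|^2\ge\theta(\beta)\big(\tfrac{\sqrt3}2-C\sqrt\mu\big)^2\ge\tfrac12\theta(\beta).
\]
By \eqref{loc}--\eqref{Nn}, $|(f,Nf)|\le C\sqrt\mu\,\|N\|$. Hence
\[
\tfrac12\theta(\beta)\le\|P+N\|+C\sqrt\mu\,\|N\| .
\]
For small $\eps$, this and \eqref{low1} imply $\theta(\beta)+\|N\|\le C\|P+N\|$. In view of \eqref{Nn}, this is the lower bound.
\end{proof}

\subsection{The Brownian case}

We return to \eqref{heat}. Here $m$ and $\lambda$ are the Lebesgue measure and $\gamma_\eps(dx)=(\kappa\eps)^\alpha dx$. The limiting resistance $\bar\gamma$ equals $0$, $2/\kappa$ or $\infty$ according as $\alpha>-1$, $\alpha=-1$ or $\alpha<-1$. For $\alpha=0$ the barrier coincides with the surrounding material, and there is no error.

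\begin{corollary}
As $\eps\downarrow0$, with constants depending on $\alpha$ and $\kappa$,
\[
\|G^{\lambda_\eps}-G^{\lambda+\bar\gamma\delta_0}\|\asymp
\begin{cases}
\eps,&\alpha>0,\\
\eps^{1+\alpha},&-1<\alpha<0,\\
\eps^{1/2},&\alpha=-1,\\
\eps^{\min\{-1-\alpha,\;2+\alpha\}},&-2<\alpha<-1,\\
1,&\alpha\le-2.
\end{cases}
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{rate} with $r=\bar\gamma$ and
\[
R=2\kappa^\alpha\eps^{1+\alpha},\qquad\beta=8\pi^{-2}\kappa^\alpha\eps^{2+\alpha},\qquad\omega^2=\eps/6,\qquad\ell=\mu=2\eps .
\]
For $-2<\alpha<-1$ the three terms of $\Theta$ have orders $\eps^{2+\alpha}$, $\eps^{-1-\alpha}$ and $\eps^{1/2}$. The third is the geometric mean of the first two, so it can be dropped. The other cases are read off directly. In each case $\ell\sqrt\mu\asymp\eps^{3/2}=o(\Theta)$.
\end{proof}

\begin{remark}
The impermeable pattern thus has two regimes. For $-2<\alpha<-1$ the barrier releases its heat in a vanishing time. For $\alpha\le-2$ it retains heat for a time of order at least one, and norm convergence fails, although the forms and the paths started away from the origin still converge. For these barriers the condition $\bar\gamma(n)m^*(n)\to0$ of \cite{LS20} is equivalent to $\alpha>-2$, so it marks exactly the range of norm convergence.
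\end{remark}

\begin{thebibliography}{99}
\bibitem{AS08} J.-J. Alibert and P. Seppecher. Closure of the set of diffusion functionals -- the one dimensional case. \emph{Potential Anal.} 28 (2008).
\bibitem{Bo22} D. I. Borisov. Homogenization for operators with arbitrary perturbations in coefficients. arXiv:2206.09331.
\bibitem{CK18} G. Cardone and A. Khrabustovskyi. $\delta'$-interaction as a limit of a thin Neumann waveguide with transversal window. arXiv:1808.05402.
\bibitem{CF12} Z.-Q. Chen and M. Fukushima. \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}. Princeton University Press, 2012.
\bibitem{CJS89} R. R. Coifman, P. W. Jones and S. Semmes. Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves. \emph{J. Amer. Math. Soc.} 2 (1989).
\bibitem{DM87} G. Dal Maso and U. Mosco. Wiener's criterion and $\Gamma$-convergence. \emph{Appl. Math. Optim.} 15 (1987).
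\bibitem{DJ84} G. David and J.-L. Journ\'e. A boundedness criterion for generalized Calder\'on--Zygmund operators. \emph{Ann. of Math.} 120 (1984).
\bibitem{FOT11} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. de Gruyter, 2011.
\bibitem{GM10} A. Goriunov and V. Mikhailets. Resolvent convergence of Sturm--Liouville operators with singular potentials. arXiv:1001.4160.
\bibitem{KK74} I. S. Kac and M. G. Krein. On the spectral functions of the string. \emph{Amer. Math. Soc. Transl. (2)} 103 (1974).
\bibitem{Ka75} Y. Kasahara. Spectral theory of generalized second order differential operators and its applications to Markov processes. \emph{Japan. J. Math.} 1 (1975).
\bibitem{L16} A. Lejay. The snapping out Brownian motion. \emph{Ann. Appl. Probab.} 26 (2016).
\bibitem{Li} L. Li. Dirichlet form approach to one-dimensional Markov processes with discontinuous scales. \emph{J. Math. Soc. Japan}.
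\bibitem{LS20} L. Li and W. Sun. On stiff problems via Dirichlet forms. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020). Section numbers refer to arXiv:1804.02634.
\bibitem{LSW} L. Li and W. Sun. Snapping out Walsh's Brownian motion and related stiff problem. arXiv:1805.08158.
\bibitem{LS2} L. Li and W. Sun. On a stiff problem in two-dimensional space. arXiv:2107.08242.
\bibitem{M94} U. Mosco. Composite media and asymptotic Dirichlet forms. \emph{J. Funct. Anal.} 123 (1994).
\bibitem{Og89} Y. Ogura. One-dimensional bi-generalized diffusion processes. \emph{J. Math. Soc. Japan} 41 (1989).
\bibitem{SP80} E. Sanchez-Palencia. \emph{Non-Homogeneous Media and Vibration Theory}. Lecture Notes in Physics 127, Springer, 1980.
\bibitem{St63} C. Stone. Limit theorems for random walks, birth and death processes, and diffusion processes. \emph{Illinois J. Math.} 7 (1963).
\bibitem{TWXZ} G. Teschl, Y. Wang, B. Xie and Z. Zhou. On generalized strong and norm resolvent convergence. arXiv:2601.10476.
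\end{thebibliography}

\end{document}
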